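\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\ra}{\rightarrow}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\bP}{{\mathbb{P}}}
\newcommand{\bQ}{{\mathbb{Q}}}
\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\bZ}{{\mathbb{Z}}}
\newcommand{\cJ}{{\mathcal{J}}}
\newcommand{\cK}{{\mathcal{K}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\oM}{\overline M}

\title{Moduli spaces of pointed rational curves\\ as log canonical models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

There are two standard ways to obtain new birational models of a
moduli space. One can change the stability condition, or one can
choose a boundary divisor and take the $\Proj$ of its log canonical
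ring. In introducing weighted pointed curves, Hassett proposed that
natural models of the first kind should also be of the second kind,
with a boundary supported on the divisors of degenerate curves
(\cite{Ha}, \S 7). For his spaces in genus zero this is Problem 7.1
of \cite{Ha}. The case of equal weights was settled by Simpson
\cite{Si}, Fedorchuk--Smyth \cite{FS}, Alexeev--Swinarski \cite{AS},
and Kiem--Moon \cite{KM}. For general weights see \cite{AS} and
Moon \cite{Mo}.

Weights account for very few of the compactifications of $M_{0,n}$ by
nodal curves. All that matters is which sets of marked points may
collide, and these can form an almost arbitrary simplicial complex
\cite{Sm}, \cite{MSAX}, \cite{BB}. This paper decides Hassett's
question for that whole class of spaces. As literally posed, it has
a negative answer: for each $n\ge 18$ there is a smooth projective
compactification of this type on which no boundary is both ample and
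log canonical (see \S\ref{subsect:counter}). The answer becomes
positive if we allow auxiliary marked points. Our main theorem says
that a compactification of this type is a log canonical model of some
$\oM_{0,N}$ exactly when it is projective (see \S\ref{sect:LMMP}).
The boundary is explicit. On the other hand, such models need not
resemble moduli spaces of curves: every projective toric variety
occurs, as does every variation of toric GIT quotients given by
moving the facets of a polytope (see \S\ref{sect:toric}).

The main construction uses families of weighted points whose weights
sum to two. Their positivity is the basis of Kawamata's
subadjunction formula \cite{Ka}; see also \cite{Ha}, \S 2.1.2. We
couple many such families so that their contribution to the canonical
bundle formula is a prescribed ample class. The blow-ups in
\S\ref{sect:proj} are of the kind studied by Li \cite{Li}, and the
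encoding of divisors by functions on subsets follows Fedorchuk
\cite{Fe}. Castravet and Tevelev \cite{CT} used projections of the
Losev--Manin space to reach other toric varieties, and this suggested
\S\ref{sect:toric}. Since the F-conjecture has been disproved
\cite{Ffalse}, we point out that F-curves are never used here to
certify ampleness.

The scope of these results is limited, and they fall short of a
general theory on the scale of \cite{Ha}. We do not classify the log
canonical models of a fixed $\oM_{0,n}$. Nor do we treat positive
genus, or Smyth's compactifications by curves with singularities
worse than nodes.

\section{The moduli problem}

We work over an algebraically closed field of characteristic zero.
Fix $n\ge 4$ and write $[n]=\{1,\ldots,n\}$. For $I\subset[n]$ with
$2\le |I|\le n-2$, let $D_I=D_{I^c}$ be the corresponding boundary
divisor of $\oM_{0,n}$. A {\em boundary} on $\oM_{0,n}$ is a
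$\bQ$-divisor $\Delta=\sum d_ID_I$ with $0\le d_I\le 1$. Its
{\em log canonical model} is
$$\oM_{0,n}(\Delta)=
\Proj\bigoplus_{\nu} H^0(\oM_{0,n},\nu(K_{\oM_{0,n}}+\Delta)),$$
where $\nu\ge 0$ runs over sufficiently divisible integers. We do
not require $K_{\oM_{0,n}}+\Delta$ to be big.

A {\em collision complex} is a collection $\cK$ of subsets of $[n]$,
called {\em faces}, such that
\begin{enumerate}
\item singletons are faces, and subsets of faces are faces;
\item no two faces have union $[n]$.
\end{enumerate}
A nodal curve of genus zero with $n$ smooth marked points is
{\em $\cK$-stable} if
\begin{enumerate}
\item the markings at any one point form a face;
\item the markings on either side of any node form a nonface;
\item each component has at least three distinct special points.
\end{enumerate}
Weight data $(a_1,\ldots,a_n)$ give the complex of sets $I$ with
$\sum_{i\in I}a_i\le 1$, and then $\cK$-stability is the weighted
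stability of \cite{Ha}.

We use the following facts from \cite{Sm}, \cite{MSAX}, and \cite{BB}.
The $\cK$-stable curves are parametrized by a smooth proper algebraic
space $\oM_{0,\cK}$. The open subset of irreducible curves is the
quotient of an open subset of $(\bP^1)^n$ by a free action of
$\PGL_2$. There is a reduction morphism
$$\rho:\oM_{0,n}\ra\oM_{0,\cK},$$
which is an isomorphism over $M_{0,n}$. It collapses to a smooth
point each side of a node whose markings form a face. Hence an
irreducible curve $\Gamma\subset\oM_{0,n}$ is contracted by $\rho$ if
and only if each surviving component of its general member, with its
special points, has constant moduli along $\Gamma$. In particular,
the F-curve associated with a partition of $[n]$ into four parts is
contracted if and only if the union of some three parts is a face.

\begin{thm}\label{thm:main}
For a collision complex $\cK$ the following are equivalent:
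\begin{enumerate}
\item $\oM_{0,\cK}$ is projective;
\item there are positive weights $t_1,\ldots,t_n$ with sum two such
that every face has total weight less than one;
\item there are an integer $N$ and a boundary $\Delta$ on
$\oM_{0,N}$ with $\oM_{0,N}(\Delta)\simeq\oM_{0,\cK}$.
\end{enumerate}
In this case we may take the map to the log canonical model to be
the forgetting morphism $\oM_{0,N}\ra\oM_{0,n}$ followed by $\rho$.
\end{thm}

The third condition implies the first, because a proper space
isomorphic to the $\Proj$ of a section ring carries an ample line
bundle. The other two implications are Propositions
\ref{prop:weights} and \ref{prop:model}.

\section{Projectivity}
\label{sect:proj}

For a vector $t=(t_1,\ldots,t_n)$ we write $t(I)=\sum_{i\in I}t_i$.
We call $t$ {\em typical} if its entries are rational, $0<t_i<1$,
$t([n])=2$, and no subset has weight one. A subset $I$ is then
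{\em short} if $t(I)<1$.

\subsection{From a polarization to weights}

\begin{prop}\label{prop:weights}
If $\oM_{0,\cK}$ is projective, then there is a typical $t$ for which
all faces are short.
\end{prop}

\noindent{\em proof:}
Let $L$ be the pullback to $\oM_{0,n}$ of an ample divisor, and write
$L\sim\sum b(I)D_I$. Here $b(I)=b(I^c)$, and we put $b=0$ on
singletons and their complements. For nonempty proper subsets $I$ set
$$S(I)=b(I)+\frac12\sum_{i\in I,\ j\notin I}b(\{i,j\}),
\qquad s_i=S(\{i\}).$$
Then $S(I)=S(I^c)$ and $S(\{i,j\})=s_i+s_j$. For disjoint nonempty
sets $A,B$ with $A\cup B\ne[n]$, put
$$\mu(A,B)=S(A)+S(B)-S(A\cup B).$$

Let $F$ be an F-curve with parts $A,B,C,D$. Then $D_I\cdot F$ equals
$1$ if $I$ is a union of two parts, $-1$ if $I$ or $I^c$ is a part,
and $0$ otherwise. The second term in the definition of $S$ cancels
from the resulting alternating sum, so
\begin{equation}\label{eqn:F}
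L\cdot F=\mu(A,B\cup C)-\mu(A,B)-\mu(A,C).
\end{equation}
This number is nonnegative, and it vanishes exactly when $F$ is
contracted. Since $\mu$ vanishes on pairs of singletons, induction on
$|A\cup B|$ gives $\mu(A,B)\ge 0$, with equality when $A\cup B$ is a
face. Therefore $S(I)\le s(I)$, with equality for faces. Also
$2s_i=\mu(\{i\},\{i,j\}^c)\ge 0$.

Let $I$ be a maximal face, so that $|I^c|\ge 2$. Suppose
$|I^c|\ge 3$, and divide $I^c$ into three nonempty parts $A,B,C$. No
union of three of $A,B,C,I$ is a face. Thus (\ref{eqn:F}) gives
$\mu(A,B\cup C)>0$, and
$$s(I)=S(I)=S(I^c)<s(I^c).$$
If $|I^c|=2$, we get $s(I)=s(I^c)$ instead.

Any two pairs whose complements are faces must intersect. So these
pairs, if there are any, either have a common element or are the
three sides of a triangle. Increase $s$ by a small amount at the
common element, or by the same small amount at the three vertices.
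Now $s(I)<s(I^c)$ for every maximal face. This is an open condition,
so we may perturb and rescale $s$ to a typical vector. $\square$

\subsection{From weights to a polarization}

Fix a typical $t$, and let $Q=(\bP^1)^n/\!/\PGL_2$ be the
corresponding GIT quotient. It is smooth and projective, and it is
the moduli space for the complex of short sets (\cite{Ha},
Theorem 8.2). Let $\sigma:\oM_{0,n}\ra Q$ be the reduction. A stable
curve has a unique {\em central} component, all of whose branches
carry short sets of markings, and $\sigma$ retains only this
component.

From now on we index each boundary divisor by its short side. For $I$
short, the locus $Z_I\subset Q$ where the points of $I$ coincide is
smooth of codimension $|I|-1$. In an affine coordinate on $\bP^1$, an
arc meeting $D_I$ transversally at a general point has the form
$x_i=x+z\xi_i+O(z^2)$ for $i\in I$, with the $\xi_i$ general. Thus
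$D_I$ defines the same valuation as the ordinary blow-up of $Z_I$, and
\begin{equation}\label{eqn:disc}
K_{\oM_{0,n}}=\sigma^*K_Q+\sum_I(|I|-2)D_I,
\qquad
\sigma^*Z_{\{i,j\}}=\sum_{I\supset\{i,j\}}D_I.
\end{equation}
For a short set $J$ with $|J|\ge 2$, put $E_J=\sum_{I\supset J}D_I$.

\begin{prop}\label{prop:blowup}
Suppose all faces of $\cK$ are short, and let $\cJ$ be the set of
short nonfaces with at least three elements. Then $\sigma$ factors
through a projective morphism $\oM_{0,\cK}\ra Q$. For any positive
rational numbers $\epsilon_J$, there is a $\bQ$-divisor $E$ on
$\oM_{0,\cK}$ such that $\rho^*E=\sum_{J\in\cJ}\epsilon_JE_J$ and
$-E$ is ample over $Q$.
\end{prop}

\noindent{\em proof:}
Root the dual tree of a stable curve at its central component. For
any other component $v$, let $I_v$ be the set of markings lying on or
beyond $v$. This set is short, and $v$ survives under $\rho$ exactly
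when $I_v$ is a nonface. The central component always survives.

Given $J\in\cJ$, let $v(J)$ be the last component common to the paths
from the root to the markings of $J$. Choose $i,j\in J$ whose paths
separate at $v(J)$. Near the given point of $\oM_{0,n}$, formula
(\ref{eqn:disc}) shows that $\sigma^*Z_{\{i,j\}}=E_J$, and that every
other pair in $J$ gives a divisor containing $E_J$. So the ideal of
$Z_J$ pulls back to $\cO(-E_J)$, and $\sigma$ lifts to $\Bl_{Z_J}Q$.
The fiber of this blow-up over a point of $Z_J$ is $\bP^{|J|-2}$. The
image of our curve in this fiber records the positions of the
projections of the markings of $J$ to $v(J)$, up to affine
transformations, with the node leading to the root placed at infinity.

Let $Y'$ be the normalization of the image of $\oM_{0,n}$ in the fiber
product over $Q$ of these blow-ups. The divisor
$-\sum\epsilon_JE_J$ is the pullback of a divisor on $Y'$ that is
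ample over $Q$. We claim that $\oM_{0,n}\ra Y'$ and $\rho$ contract
the same curves.

Since $J$ is a nonface, $v(J)$ survives. Hence a curve contracted by
$\rho$ is contracted in $Y'$. Conversely, suppose $\Gamma$ is
contracted in $Y'$. The central component has constant moduli along
$\Gamma$, because $\sigma(\Gamma)$ is a point. Any other surviving
component $v$ with at least four special points equals $v(J)$ for
$J=I_v\in\cJ$, so it too has constant moduli. This proves the claim.

Both maps are proper birational morphisms onto normal spaces. The
rigidity lemma therefore gives $Y'\simeq\oM_{0,\cK}$. $\square$

\section{Interpretation as a log canonical model}
\label{sect:LMMP}

Assume the second condition of Theorem \ref{thm:main}. After a small
perturbation, $t$ is typical. Write $Y=\oM_{0,\cK}$, and take $E$ as
in Proposition \ref{prop:blowup} with
$$\epsilon_J=\frac{1}{|J|-1}.$$
We use the same symbol for a class on $Q$ and its pullback to $Y$.

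\subsection{The auxiliary points}

Fix an integer $\ell$ such that $t(I)+1/\ell<1$ for all short $I$.
Let $k$ and $r$ be positive integers, to be chosen below. We enlarge
$[n]$ to a set $[N]$, and we attach a weight $a_{uv}=a_{vu}\in[0,1]$
to each pair of its elements, as follows.
\begin{enumerate}
\item For each $J\in\cJ$ add $k$ points, called {\em hubs of type
$J$}. For each such hub $y$ set $a_{yj}=\epsilon_J$ for $j\in J$.
\item For each hub $y$ of type $J$ add $\ell$ points, called its
{\em leaves}. For each of its leaves $z$ set
$$a_{yz}=\frac{1-\epsilon_J}{\ell},\qquad
a_{zi}=\Bigl(1-\frac{1-\epsilon_J}{2\ell}\Bigr)t_i
\quad\text{for } i\in[n].$$
\item Add $r$ {\em free points} $w$, with $a_{wi}=t_i$ for $i\in[n]$.
\end{enumerate}
All remaining weights are zero. Since $|J|\epsilon_J=1+\epsilon_J$,
every new point $u$ satisfies
\begin{equation}\label{eqn:two}
\sum_{v\ne u}a_{uv}=2.
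\end{equation}
For $R\subset[N]$, let $a(R)$ be the sum of the weights of the pairs
contained in $R$.

\begin{lem}\label{lem:max}
Let $I\subset[n]$ be short, and let $V$ range over the sets of new
points. Then
$$\max_V\ \bigl(a(I\cup V)-|V|\bigr)=e(I),
\quad\text{where }\
e(I):=k\sum_{J\in\cJ,\ J\subset I}\epsilon_J.$$
Moreover, $a(R)\le |R|-1$ whenever $R$ is nonempty and
$|R\cap[n]|\le 1$.
\end{lem}

\noindent{\em proof:}
Adding a leaf or a free point to $V$ changes $a(I\cup V)-|V|$ by at
most $t(I)+1/\ell-1$, which is negative. So the maximum is attained
on a set of hubs. Pairs of hubs have weight zero, and a hub of type
$J$ contributes $\epsilon_J|I\cap J|-1$. This equals $\epsilon_J$ if
$J\subset I$, and is nonpositive otherwise. The formula follows.

Since $e(\{i\})=0$, the formula gives the last assertion when
$|R\cap[n]|=1$. If $R$ consists of new points, the pairs in $R$ with
nonzero weight form a forest. There are then at most $|R|-1$ of them,
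and each has weight at most one. $\square$

\subsection{The canonical class}

Let $P\ra Q$ be the universal $\bP^1$-bundle, with sections
$x_1,\ldots,x_n$, and put $\tau_i=x_i^*T_{P/Q}$. The class
$A=\sum t_i\tau_i$ is a positive multiple of the GIT polarization, so
it is ample on $Q$.

Let $q:W\ra Q$ be the fiber product of copies of $P$, one for each new
point. This is the GIT quotient of $(\bP^1)^N$ for a typical vector
close to $(t,0,\ldots,0)$. Its short sets are the $R\subset[N]$ with
$R\cap[n]$ short, and we use these to index the boundary divisors of
$\oM_{0,N}$. Let $\beta:\oM_{0,N}\ra W$ be the reduction and
$p:\oM_{0,N}\ra\oM_{0,n}$ the forgetting morphism. We have
$q\beta=\sigma p$.

The class $\tau_u$ is defined on $W$ for every $u\in[N]$, and
$$K_{W/Q}=-\sum_{u\text{ new}}\tau_u,
\qquad Z_{\{u,v\}}\sim_{\bQ}\frac12(\tau_u+\tau_v).$$
By (\ref{eqn:two}), the classes of the new points cancel in the
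following sum:
\begin{equation}\label{eqn:CY}
K_W+\sum_{\{u,v\}}a_{uv}Z_{\{u,v\}}\sim_{\bQ}q^*(K_Q+B),
\qquad
B=\frac12\sum_{i=1}^n\ \sum_{u\text{ new}}a_{ui}\tau_i.
\end{equation}
Here $B=B_k+\frac r2A$, with $B_k$ independent of $r$.

We now choose the parameters. First take $k$ so large that $K_Y-kE$
is ample over $Q$. Then take $r$ so large that
$$H:=K_Y-kE+B$$
is ample on $Y$.

\begin{prop}\label{prop:model}
Let $\Delta=\sum d_RD_R$ be the boundary on $\oM_{0,N}$ given by
$$d_R=\begin{cases}
a_{uv}&\text{if } |R\cap[n]|\le1\text{ and }R=\{u,v\},\\
1&\text{if } |R\cap[n]|\le1\text{ and }|R|\ge3,\\
0&\text{if } |R\cap[n]|\ge2.
\end{cases}$$
Put $\pi=\rho p$. For sufficiently divisible $\nu$, pullback by $\pi$
induces an isomorphism
$$H^0(Y,\nu H)\simeq H^0(\oM_{0,N},\nu(K_{\oM_{0,N}}+\Delta)).$$
In particular, $\oM_{0,N}(\Delta)\simeq Y$.
\end{prop}

\noindent{\em proof:}
Since $Y$ is smooth, we have
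$K_{\oM_{0,n}}=\rho^*K_Y+\sum\kappa_ID_I$ with $\kappa_I\ge0$, and
$\kappa_I=0$ unless $D_I$ is $\rho$-exceptional. Also
$\rho^*(kE)=\sum e(I)D_I$. Together with (\ref{eqn:disc}), this gives
$$\sigma^*(K_Q+B)\sim_{\bQ}
\rho^*H+\sum_I\bigl(\kappa_I+e(I)-|I|+2\bigr)D_I.$$
Pulling back (\ref{eqn:CY}) and applying (\ref{eqn:disc}) to $\beta$,
we find
$$K_{\oM_{0,N}}\sim_{\bQ}
p^*\sigma^*(K_Q+B)+\sum_R\bigl(|R|-2-a(R)\bigr)D_R.$$
Finally, $p^*D_I=\sum_{R\cap[n]=I}D_R$. Write $I=R\cap[n]$ and
$V=R\setminus[n]$. We obtain
$$K_{\oM_{0,N}}+\Delta\sim_{\bQ}\pi^*H+G,\qquad G=\sum_R g_RD_R,$$
where
$$g_R=\begin{cases}
0&\text{if }|I|\le1\text{ and }|R|=2,\\
|R|-1-a(R)&\text{if }|I|\le1\text{ and }|R|\ge3,\\
\kappa_I+e(I)-\bigl(a(R)-|V|\bigr)&\text{if }|I|\ge2.
\end{cases}$$
By Lemma \ref{lem:max}, $G$ is effective. So sections of $\nu H$ pull
back to sections of $\nu(\pi^*H+G)$.

For the converse, represent $H$ by a $\bQ$-divisor, and let $f$ be a
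rational function with $\dv(f)+\nu(\pi^*H+G)\ge0$. A component of $G$
that dominates $Y$ has $|I|\le 1$ and $|R|\ge3$, so it is
$\beta$-exceptional. Thus $f$ has no poles on the generic fiber of
$W\ra Q$, which is a product of projective lines. It follows that
$f=\pi^*f_0$ for a rational function $f_0$ on $Y$.

To show $\dv(f_0)+\nu H\ge0$, it suffices to check that every prime
divisor $Z\subset Y$ is dominated by a prime divisor of $\oM_{0,N}$
outside the support of $G$. This is clear if $Z$ meets $M_{0,n}$.
Otherwise $Z$ is the image of some $D_I$ with $\kappa_I=0$. Choose $V$
attaining the maximum in Lemma \ref{lem:max}. Then $D_{I\cup V}$
dominates $Z$, and $g_{I\cup V}=0$. $\square$

\medskip

This completes the proof of Theorem \ref{thm:main}.

\section{Examples}

We next ask whether the auxiliary points can be dispensed with.

\subsection{Spaces that require auxiliary points}
\label{subsect:counter}

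Let $n\ge18$, and divide $[n-1]$ into sets $A,B,C$ of sizes $5$, $6$,
and $c=n-12$. Let $\cK$ be the collision complex with maximal faces
$$A\cup B,\qquad A\cup C,\qquad B\cup C,\qquad \{n\}.$$

\begin{thm}\label{thm:counter}
The space $Y=\oM_{0,\cK}$ is smooth and projective. There is no
effective $\bQ$-divisor $\Delta_Y$, supported on
$Y\setminus M_{0,n}$, such that $(Y,\Delta_Y)$ is log canonical and
$K_Y+\Delta_Y$ is ample. Consequently, $\rho$ is not the map to
$\oM_{0,n}(\Delta)$ for any boundary $\Delta$.
\end{thm}

\noindent{\em proof:}
Give the point $n$ weight $1-\eta$ and each other point weight
$(1+\eta)/(n-1)$, with $\eta>0$ small. Every face has weight less than
one, so $Y$ is projective.

Suppose $\Delta_Y$ exists. Let $d_{ij}$ be its coefficient along the
divisor where $i$ and $j$ collide. For a face $I$, blow up the locus
of irreducible curves on which the points of $I$ coincide. This locus
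has codimension $|I|-1$, so log canonicity gives
$$\sum_{\{i,j\}\subset I}d_{ij}\le|I|-1.$$
Write $d(A,B)=\sum_{i\in A,\,j\in B}d_{ij}$, and similarly for the
other two pairs of sets. Then
$$d(A,B)\le10,\qquad d(A,C)\le c+4,\qquad d(B,C)\le c+5.$$

Now take $(i,j,h)\in A\times B\times C$, so that $J=\{i,j,h\}$ is a
nonface. Attach a varying tail, marked by $J$, to a fixed smooth curve
on which the other markings are distinct. This gives a curve
$\Gamma\simeq\oM_{0,4}$ in $\oM_{0,n}$, near which $\rho$ is an
isomorphism. The canonical class and $D_J$ have degree $-1$ on
$\Gamma$. The three divisors indexed by pairs in $J$ have degree $1$,
and the other boundary divisors miss $\Gamma$. Since the coefficient
of $D_J$ is nonnegative, ampleness forces
$$d_{ij}+d_{ih}+d_{jh}>1.$$
Summing over the $30c$ triples, we get
$$30c<c\,d(A,B)+6\,d(A,C)+5\,d(B,C)\le 21c+49.$$
This is false for $c\ge6$.

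If $\rho$ were the map to $\oM_{0,n}(\Delta)$, then
$\Delta_Y=\rho_*\Delta$ would have the properties just excluded.
$\square$

\subsection{Spaces that do not}

\begin{prop}
Let $3\le k<n/2$. Suppose that every set with fewer than $k$ elements
is a face of $\cK$, and that no set with more than $k$ elements is.
Then $\oM_{0,\cK}=\oM_{0,n}(\Delta)$ for some boundary $\Delta$.
\end{prop}

\noindent{\em proof:}
Let $\rho_0:\oM_{0,n}\ra Y_0$ be the reduction to the weighted space
with all weights $1/k$. Put $\alpha=2/(k+1)$, and let $\delta$ be the
sum of the boundary divisors. By Fedorchuk and Smyth \cite{FS}, the
divisor $L=\rho_{0*}(K_{\oM_{0,n}}+\alpha\delta)$ is ample on $Y_0$.
The computation giving (\ref{eqn:disc}) shows that
$$K_{\oM_{0,n}}+\alpha\delta=\rho_0^*L+
\sum_{3\le|I|\le k}\frac{(|I|-2)(k-|I|)}{k+1}\,D_I.$$
The sum is effective. It is also $\rho$-exceptional, since the terms
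with $|I|=k$ vanish.

Let $D$ be the sum of the $D_J$ over the nonfaces with $|J|=k$. Apply
Proposition \ref{prop:blowup} with $t$ close to $(2/n,\ldots,2/n)$ and
all $\epsilon_J=1$. The morphism to $Q$ factors through $Y_0$. For
short $I$ with $|I|>k$, the divisor $D_I$ is pulled back from $Y_0$.
So $-D$ descends to a divisor on $\oM_{0,\cK}$ that is ample over
$Y_0$. We may therefore take $\Delta=\alpha\delta-\eta D$ with
$\eta>0$ small and rational. $\square$

\medskip

This gives $2^{\binom nk}$ distinct modular log canonical models of
$\oM_{0,n}$. By comparison, weight data give only $2^{O(n^2)}$
compactifications, since their chambers are cut out by at most $2^n$
hyperplanes in $\bR^n$.

\section{Variations of toric GIT quotients}
\label{sect:toric}

Fix distinct nonzero vectors $c_1,\ldots,c_s\in\bZ^d$ that positively
span $\bR^d$. For $b\in\bQ^s$ consider the polytope
$$P_b=\{w\in\bR^d:\langle c_l,w\rangle\ge b_l
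\text{ for } l=1,\ldots,s\}.$$
When $P_b$ is nonempty, let $X_b$ be the associated projective toric
variety. Every normal projective toric variety arises in this way.
The $X_b$ are the GIT quotients of $s$-dimensional affine space by a
fixed diagonalizable group, with the linearization determined by $b$.

\begin{thm}\label{thm:toric}
Let $b$ range over a bounded subset of $\bQ^s$ on which $P_b$ is
nonempty. There are an integer $N$ and boundaries $\Delta_b$ on
$\oM_{0,N}$, depending affine-linearly on $b$, such that
$\oM_{0,N}(\Delta_b)\simeq X_b$.
\end{thm}

\noindent{\em proof:}
We first compute a family of log canonical rings. Let $m\ge2$,
$N=m+3$, and $\epsilon=1/m$. Label three of the markings
$\mathbf 0,\mathbf 1,\infty$ and place them at $0,1,\infty$. The
remaining markings give coordinates $u_1,\ldots,u_m$ and a birational
morphism $\oM_{0,N}\ra(\bP^1)^m$. The boundary divisors are
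$D_{\mathbf 0V}$, $D_{\mathbf 1V}$, and $D_{\infty V}$ for
$\emptyset\ne V\subset[m]$, together with $D_V$ for $|V|\ge2$. Given
rational numbers $p_V,q_V\in[0,1]$, put
$$\Delta=\sum_V(1-p_V)D_{\mathbf 0V}+\sum_V(1-q_V)D_{\infty V}
+\epsilon\sum_{|V|=1}D_{\mathbf 1V}.$$
Computing the divisor of $\bigwedge_a du_a/u_a$ shows that
$K_{\oM_{0,N}}+\Delta$ is equivalent to
$$-\sum_Vp_VD_{\mathbf 0V}-\sum_Vq_VD_{\infty V}
+\epsilon\sum_{|V|=1}D_{\mathbf 1V}
+\sum_{|V|\ge2}\bigl((|V|-1)D_{\mathbf 1V}+(|V|-2)D_V\bigr).$$

A section of $\nu$ times this divisor has the form
$h/\prod_a(1-u_a)^{\nu\epsilon}$ with $h$ a Laurent polynomial. For
such a function, the conditions along $D_{\mathbf 1V}$ and $D_V$ with
$|V|\ge2$ hold automatically, because $\epsilon|V|\le|V|-1$. The
valuations $D_{\mathbf 0V}$ and $D_{\infty V}$ are monomial. The
conditions along them say exactly that the exponents of $h$ lie in
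$\nu\Pi$, where
$$\Pi=\{x\in\bR^m: p_V\le x(V)\le\epsilon|V|-q_V
\text{ for all nonempty }V\}.$$
Thus $\oM_{0,N}(\Delta)$ is the toric variety of $\Pi$.

It remains to realize $P_b$ as $\Pi$. Let $C$ be the largest absolute
value of an entry of the $c_l$, and take $m=2dC$. Name the coordinates
$x^+_{j,\gamma}$ and $x^-_{j,\gamma}$, with $1\le j\le d$ and
$1\le\gamma\le C$. For each pair $V$ indexing $x^+_{j,\gamma}$ and
$x^-_{j,\gamma'}$, with the same $j$, put $p_V=q_V=\epsilon$. This
imposes $x^+_{j,\gamma}+x^-_{j,\gamma'}=\epsilon$. Given a rational
$\eta>0$, the solutions of these equations are
$$x^{\pm}_{j,\gamma}=\frac\epsilon2\pm\eta w_j,\qquad w\in\bR^d.$$
The lattice of integral vectors parallel to this affine subspace is
the standard lattice in the coordinates $\eta w_j$.

For each $l$, form a set $V_l$ as follows. For each $j$, take $c_{lj}$
of the coordinates $x^+_{j,\gamma}$ if $c_{lj}\ge0$, and $-c_{lj}$ of
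the $x^-_{j,\gamma}$ otherwise. These sets are nonempty and distinct,
and none of them is a pair used above. On our affine subspace we have
$$x(V_l)=\frac{\epsilon|V_l|}{2}+\eta\langle c_l,w\rangle.$$
Put $p_{V_l}=\epsilon|V_l|/2+\eta b_l$, and set all remaining $p_V$
and $q_V$ equal to zero.

Choose $\eta$ so small that, for all $b$ under consideration, the
$p_{V_l}$ lie in $[0,1]$ and the image of $P_b$ lies in
$[0,\epsilon]^m$. The inequalities coming from the remaining $p_V$ and
$q_V$ then hold on this image, so the image equals $\Pi$. Translation
and rescaling do not change the toric variety of a polytope.
$\square$

\end{document}
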